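\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[Finiteness of arithmetic Kleinian reflection groups]{An elementary proof of finiteness for arithmetic Kleinian reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Agol's theorem that the arithmetic maximal
reflection groups of hyperbolic $3$-space form finitely many conjugacy classes.
\end{abstract}

\maketitle

\section{Introduction}

A polyhedron $P\subset\HH^3$ is a \emph{Coxeter polyhedron} if each of its dihedral
angles is $\pi/m$ for some integer $m\geq 2$. The reflections in its faces then
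generate a discrete group $\G$ with fundamental domain $P$. In this paper $P$ has
finite volume, compact or not, and we call $\G$ a \emph{reflection group}. It is
\emph{maximal} if it lies in no larger reflection group. Agol \cite{Agol} proved
that, up to conjugacy, only finitely many maximal reflection groups are arithmetic.
We reprove this using linear algebra and the fact that a nonzero algebraic integer
has norm at least $1$ in absolute value. The only input from the theory of arithmetic
groups is Vinberg's description of arithmetic reflection groups by quadratic forms,
which we recall in Section \ref{arith}.

Agol's proof, like those of Long--Maclachlan--Reid \cite{LMR} in dimension $2$ and
Agol--Belolipetsky--Storm--Whyte \cite{ABSW} in higher dimensions, depends on
eigenvalue bounds from the theory of automorphic forms. So does Nikulin's reduction
\cite{Nik07} to dimensions $2$ and $3$. The most elementary earlier proof that we know
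is due to Fisher--Hurtado \cite{FH}. They bound the degree of the field of definition
using the arithmetic Margulis lemma of Fr\k{a}czyk--Hurtado--Raimbault \cite{FHR},
which comes from Breuillard's height gap theorem \cite{Br} (reproved with almost laws
by Chen--Hurtado--Lee \cite{CHL}). They then quote Nikulin's finiteness theorem for
fields of fixed degree \cite{Nik80}. Raimbault \cite{Rai} gives a very short deduction
from the estimate for thin parts in \cite{FHR}, and Belolipetsky--Hurtado \cite{BH}
give one from a strengthened height gap theorem, whose proof uses Borel's volume
formula. None of these results is used here.

Our argument has three steps. We find four faces of $P$ whose normals form a basis
with bounded, indecomposable Gram matrix. We show that arithmeticity leaves finitely
many such matrices. Finally, we show that each matrix arises from finitely many maximal
groups. This plan is Nikulin's \cite{Nik80}. The first step is a version of his lemma
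on narrow parts of polyhedra, including his idea of taking the face farthest from an
interior point, and the third follows the lattice constructions of Vinberg \cite{Vin67}
and Nikulin. We give short direct proofs of both. The main new point is in the second
step, where a Vandermonde determinant and the inequality $7^7<2^{21}$ replace the height
gap theorem. This step also has antecedents. Integer polynomials that are small at all
but one embedding were used by Nikulin \cite{Nik81} to bound the degree in high
dimensions, and almost laws play the same role in \cite{CHL}. The factors of our
polynomial are modeled on the trace polynomial $\gamma(\gamma-\beta)$ of
Gehring--Martin \cite{GM}, and Maclachlan--Martin \cite{MM} used discriminant estimates
to prove finiteness for arithmetic groups with two elliptic generators.

In the last section we comment on effectivity and on other dimensions.

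\section{Narrow parts of polyhedra}

Let $(\cdot,\cdot)$ be the inner product of $\RR^{3,1}$. We take $\HH^3$ to be one sheet
of the hyperboloid $(x,x)=-1$, and $\Isom(\HH^3)$ to be the subgroup of $O(3,1)$
preserving that sheet. Let $\Pi$ be the set of outward unit normals to the faces of
$P$, so that
$$P=\{x\in\HH^3 \mid (x,e)\leq 0 \text{ for all } e\in\Pi\}.$$
Since $P$ has finite volume, it is the convex hull of finitely many ordinary and ideal
vertices (see \cite{Vin85} for background). Thus $\Pi$ is finite, and a future-pointing
null vector $\xi$ with $(\xi,e)\leq0$ for all $e\in\Pi$ represents an ideal vertex.
Call a basis $e_1,\dots,e_4$ of unit vectors \emph{connected} if for each $i>1$ there is
$j<i$ with $(e_i,e_j)\neq0$.

\begin{lemma}[cf.\ Nikulin \cite{Nik80}]\label{narrow}
The set $\Pi$ contains a connected basis $e_1,\dots,e_4$ of $\RR^{3,1}$ with
$|(e_i,e_j)|\leq 10^5$ for all $i,j$.
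\end{lemma}

\begin{proof}
Fix a point $o$ in the interior of $P$. The numbers $-(o,e)$, $e\in\Pi$, are positive.
Let $s=-(o,e_1)$ be the largest, and let $F$ be the face with normal $e_1$. The point
$x=(o+se_1)/\sqrt{1+s^2}$ of $\HH^3$ lies in the plane of $F$, and by the choice of $s$,
\begin{equation}\label{near}
|(x,e)|\leq 1+|(e_1,e)| \qquad\text{for all } e\in\Pi .
\end{equation}
Call $e\in\Pi$ a \emph{neighbor} if its face meets $F$ along a side of $F$. Neighbors
satisfy $|(e_1,e)|<1$.

\smallskip
\emph{Choice of $e_2$.} We find $e_2\in\Pi$, $e_2\neq e_1$, with
$0<|(e_1,e_2)|\leq202$. If some neighbor is not orthogonal to $e_1$, we take it.
Otherwise each angle of the polygon $F$ is zero or a dihedral angle of $P$. By
Gauss--Bonnet, $F$ then has area at least $\pi/42$, the area of the $(2,3,7)$ triangle.
A disk whose radius has hyperbolic cosine $1.01$ has area $\pi/50$, so there are
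infinitely many $z\in F$ with $-(x,z)>1.01$. The future-pointing null vectors $z-e_1$
represent distinct ideal points, so we may choose $z$ such that $z-e_1$ does not
represent a vertex of $P$. Then $(z-e_1,e_2)>0$ for some $e_2\in\Pi$.

Put $h=-(e_1,e_2)$. Since $(z,e_2)\leq0$, we have $h>|(z,e_2)|$. In particular $h>0$,
so $e_2\neq e_1$. If $h\leq 1$ we are done. If $h>1$, the vector $y=e_2+he_1$ is
timelike, with $(y,y)=1-h^2$. Also $(x+z,x+z)<-4.02$, and \eqref{near} gives
$|(x+z,y)|=|(x+z,e_2)|\leq 2h+1$. The reversed Cauchy--Schwarz inequality for timelike
vectors yields
$$4.02\,(h^2-1)\leq(2h+1)^2,$$
so $h<202$. In every case $e_1,e_2$ are linearly independent, since they are distinct
unit vectors and both pair negatively with $o$.

\smallskip
\emph{Choice of $e_3$ and $e_4$.} Let $U$ be a subspace of dimension $2$ or $3$
containing $e_1$. We claim that some neighbor lies neither in $U$ nor in $U^\perp$.
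Applying this to the span of $e_1,e_2$ gives $e_3$, and applying it to the span of
$e_1,e_2,e_3$ gives $e_4$.

Inside the $3$-dimensional space $H=e_1^\perp$, each of $U\cap H$ and $U^\perp$ is the
orthogonal of the other. So, in some order, they are a line $\ell$ and the plane
$\ell^\perp\cap H$. The projection $\bar e=e-(e,e_1)e_1$ of a neighbor $e$ to $H$ is a
spacelike normal to the corresponding side of $F$. If the claim fails, every $\bar e$
lies in $\ell$ or in $\ell^\perp$. View $F$ as a convex polygon in the projective plane
of $H$. At most one side has $\bar e\in\ell$. The lines extending the other sides pass
through the point $\ell$, so by convexity there are at most two of them. Hence $F$ is a
triangle, $\ell$ is one of its vertices, and the opposite side has $\bar e\in\ell$.
This is impossible, since a vertex is timelike or null.

\smallskip
\emph{The bound.} By \eqref{near}, $|(x,e_i)|\leq203$ for all $i$. The component of
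$e_i$ in the Euclidean space $x^\perp$ has squared length $1+(x,e_i)^2$. Hence
$|(e_i,e_j)|\leq 203^2+(1+203^2)<10^5$.
\end{proof}

\section{Arithmetic reflection groups}\label{arith}

From now on it is convenient to write $\ip uv=2(u,v)$, so that the reflection with unit
normal $e$ is $r_e(v)=v-\ip ve e$. A \emph{root} of $\G$ is a unit vector $e$ with
$r_e\in\G$. The set of roots contains $\Pi$ and is invariant under $\G$ and $-1$. We
write $R_k$ for the ring of integers of a number field $k$. The following standard
description is often taken as the definition of an arithmetic reflection group.

\begin{theorem}[Vinberg {\cite[Lemma 7]{Vin67}}; see also {\cite[\S2]{Bel}}]\label{vinberg}
Let $\G$ be an arithmetic reflection group. There are a totally real number field
$k\subset\RR$ and a $k$-subspace $V\subset\RR^{3,1}$, spanned by a basis of
$\RR^{3,1}$, such that:
\begin{enumerate}
\item the inner product is $k$-valued on $V$, and for each embedding
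$\sigma:k\to\RR$ other than the identity, it makes $V_\sigma=V\otimes_{k,\sigma}\RR$
a Euclidean space;
\item $\G$ preserves $V$, and is commensurable with the stabilizer in $\Isom(\HH^3)$
of an $R_k$-lattice in $V$.
\end{enumerate}
\end{theorem}

{\bf Remark:} The invariance of $V$ is sometimes left out of the statement, but it is
automatic. A normal subgroup of finite index in $\G$ preserves $V$, and being absolutely
irreducible, it spans $\End_k(V)$. So each reflection $r\in\G$ normalizes $\End_k(V)$.
By Skolem--Noether, $\lambda r\in\End_k(V)$ for some real $\lambda\neq0$, and
$\lambda\in k$ because $\tr r=2$.

\smallskip
We will use three consequences. Here $e,f$ are roots, and $\sigma$ always denotes an
embedding of $k$ other than the identity.

\smallskip
Fact 1: Some nonzero multiple of $e$ lies in $V$. Indeed, $\ip ve e=v-r_e(v)\in V$ for
all $v\in V$.

\smallskip
Fact 2: $\ip ef^2\in R_k$, so $\ip ef$ is an algebraic integer. Indeed,
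$\ip ef^2=\tr(r_er_f)\in k$, and the eigenvalues of $r_er_f$ are algebraic integers
because some power of it preserves an $R_k$-lattice.

\smallskip
Fact 3: If $u,w\in V$ are nonzero multiples of $e,f$, and $\theta$ is the angle between
their images in $V_\sigma$, then $\sigma(\ip ef^2)=4\cos^2\theta$. Indeed,
$\ip ef^2=4(u,w)^2/\big((u,u)(w,w)\big)$.

\section{Degree bounds}

\begin{lemma}\label{degree}
For each $C>0$ there is a finite set $X\subset\RR$ with the following property. Let
$a,b,c$ be linearly independent roots of any arithmetic reflection group, with
$|\ip ab|,|\ip ac|,|\ip bc|\leq C$. If $c$ is not orthogonal to the plane spanned by
$a$ and $b$, then $\ip ab\in X$.
\end{lemma}

\begin{proof}
If $r_br_a$ has order at most $6$, its trace $\ip ab^2$ takes one of finitely many
values. So assume that the order is at least $7$, possibly infinite. It suffices to
bound $d=[k:\QQ]$ in terms of $C$. For then, by Facts 2 and 3, $\ip ab^2$ is an
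algebraic integer of bounded degree with all conjugates in $[0,\max(4,C^2)]$, and there
are finitely many of these. We may assume $d>1$. Then $V$ has no nonzero null vectors,
since $V_\sigma$ has none.

Define roots $a_0=a$, $a_1=b$ and
$$a_{j+1}=-r_{a_j}(a_{j-1})=\ip ab\,a_j-a_{j-1}.$$
Then $r_{a_j}=(r_br_a)^jr_a$, so no two of $a_0,\dots,a_6$ are proportional. By Fact 1,
each has a nonzero multiple in the $k$-plane $W=V\cap(\RR a+\RR b)$. Let $u\in V$ be a
nonzero multiple of $c$, and write $u=u'+u''$ with $u'\in W$ and $u''\in V$ orthogonal
to $W$. Both summands are nonzero by hypothesis. Hence $t=(u',u')/(u,u)\in k$ satisfies
$$0<\sigma(t)<1 \qquad\text{for every } \sigma.$$

For $0\leq i<j\leq6$, let $\beta_{ij}=4-\ip{a_i}{a_j}^2\in R_k$. This is the Gram
determinant of $a_i,a_j$ for $\ip\cdot\cdot$. Computing the projection of $c$ to
$\RR a+\RR b$ in the basis $a_i,a_j$ gives
\begin{equation}\label{proj}
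t\beta_{ij}=\ip{a_i}c^2+\ip{a_j}c^2-\ip{a_i}{a_j}\ip{a_i}c\ip{a_j}c ,
\end{equation}
which is an algebraic integer by Fact 2. Therefore
$$\nu=\prod_{0\leq i<j\leq6}t\beta_{ij}\,(\beta_{ij}-t\beta_{ij})
=\big(t(1-t)\big)^{21}\prod_{0\leq i<j\leq6}\beta_{ij}^2$$
lies in $R_k$. By \eqref{proj} and the recursion for $a_j$, the number $\nu$ is given by
a fixed polynomial in $\ip ab,\ip ac,\ip bc$. So $|\nu|\leq B$, where $B$ depends only
on $C$.

Now fix $\sigma$. The roots $a_0,\dots,a_6$ determine seven distinct lines in the
Euclidean plane $W\otimes_{k,\sigma}\RR$. Let $\theta_0,\dots,\theta_6$ be their angles
with a fixed axis, and put $z_j=\exp(2\theta_j\sqrt{-1})$. By Fact 3,
$$\sigma(\beta_{ij})=4\sin^2(\theta_i-\theta_j)=|z_i-z_j|^2>0 .$$
The Vandermonde matrix $(z_j^m)_{0\leq j,m\leq6}$ has rows of length $\sqrt7$, so
Hadamard's inequality gives $\prod_{i<j}|z_i-z_j|^2\leq7^7$. Since
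$0<\sigma(t)(1-\sigma(t))\leq\frac14$, we obtain
$$0<\sigma(\nu)\leq\left(\frac{7^7}{2^{21}}\right)^2
=\left(\frac{823543}{2097152}\right)^2<\frac16 .$$
Thus $\nu$ is a nonzero algebraic integer, and
$1\leq|N_{k/\QQ}(\nu)|\leq B\cdot6^{1-d}$. This bounds $d$.
\end{proof}

\section{Finiteness of maximal arithmetic reflection groups}

The two lemmas now combine to give Agol's theorem.

\begin{theorem}\label{main}
The arithmetic maximal reflection groups in $\Isom(\HH^3)$ form finitely many conjugacy
classes.
\end{theorem}

\begin{proof}
Let $\G$ be such a group, and let $e_1,\dots,e_4$ be the roots given by Lemma
\ref{narrow}. Since this basis is connected, for any $i\neq j$ one of the two remaining
vectors is not orthogonal to the span of $e_i,e_j$. Lemma \ref{degree}, with
$C=2\cdot10^5$, shows that $\ip{e_i}{e_j}\in X$. So finitely many Gram matrices occur.
Two bases with the same Gram matrix differ by some $g\in O(3,1)$, and one of $\pm g$
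lies in $\Isom(\HH^3)$. Hence, after conjugation, the roots of $\G$ include one of
finitely many fixed connected bases. It remains to prove the following.

\begin{lemma}
Let $e_1,\dots,e_4$ be a connected basis. Only finitely many arithmetic maximal
reflection groups have all of $e_1,\dots,e_4$ as roots.
\end{lemma}

\begin{proof}
Put $v_1=e_1$. For $i=2,3,4$ in turn, choose $j<i$ with $\ip{v_j}{e_i}\neq0$, and put
$$v_i=r_{e_i}(v_j)=v_j-\ip{v_j}{e_i}e_i .$$
By induction $v_1,\dots,v_i$ have the same span as $e_1,\dots,e_i$, so connectedness
guarantees that each choice can be made. We fix this basis $v_1,\dots,v_4$.

Let $\G$ be one of the groups in question, with $k$ and $V$ as in Theorem
\ref{vinberg}. By Fact 1, $\lambda e_1\in V$ for some real $\lambda\neq0$. The number
$\lambda^2=(\lambda e_1,\lambda e_1)\in k$ is totally positive, so we may replace $V$ by
$\lambda^{-1}V$ and assume that $e_1\in V$. The $v_i$ lie in the orbit $\G e_1$, so they
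form a $k$-basis of $V$. Their Gram matrix is indefinite, so no embedding $\sigma$ other
than the identity fixes all of its entries. These entries therefore generate $k$. It
follows that $k$, $V$, and the lattices
$$L=\sum_i R_kv_i,\qquad L^*=\{v\in V\mid \ip v{v_i}\in R_k\text{ for all }i\}$$
do not depend on $\G$.

Let $M$ be the $R_k$-span of $\G e_1$. This orbit consists of roots lying in $V$, so
Fact 2 gives
$$L\subset M\subset L^* .$$
As $L^*/L$ is finite, there are finitely many possibilities for $M$. We show that $M$
determines $\G$.

Let $\G_M$ be the stabilizer of $M$ in $\Isom(\HH^3)$. An element $g\in\G_M$ is
determined by the numbers $\ip{gv_i}{v_j}$. These lie in $R_k$, and by the
Cauchy--Schwarz inequality in $V_\sigma$, each $\sigma$ sends them into $[-2,2]$. If $g$
is confined to a compact set, they are also bounded at the identity embedding, and so
take finitely many values. Thus $\G_M$ is discrete. The subgroup generated by all the
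reflections in $\G_M$ is then a reflection group containing $\G$, and by maximality it
equals $\G$.
\end{proof}

This proves Theorem \ref{main}.
\end{proof}

\section{Conclusion}

Maximality was used only in the last sentence of the last lemma. Without it, the
argument shows that every arithmetic reflection group is conjugate into one of finitely
many discrete groups $\G_M$. All the constants are computable, but they are large and we
have not tried to reduce them. For classification the spectral method remains much
better: Belolipetsky--Linowitz \cite{BL} used it to show that $[k:\QQ]\leq9$.

The proof depends on the dimension in an essential way only through the two arguments
about the polygon $F$ in Lemma \ref{narrow}. In $\HH^n$ with $n\geq4$, their natural
replacements are the Kazhdan--Margulis lower bound for covolumes in $\HH^{n-1}$ and the
indecomposability of the Gram matrix of a polyhedron of finite volume. We do not pursue
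this, since finiteness is known in those dimensions \cite{ABSW,Nik07}. In $\HH^2$ the
face $F$ is a segment and can be arbitrarily short, so our proof of Lemma \ref{narrow}
does not apply there.

\end{document}
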